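\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\SDiff}{SDiff}
\newcommand{\X}{\mathfrak X_{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\title{A short proof of helicity uniqueness in 3D hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Khesin, Peralta-Salas and Yang that every regular invariant of volume-preserving diffeomorphisms, defined on the exact $C^k$ vector fields of a closed three-manifold with $4\le k\le\infty$, is a $C^1$ function of the helicity. The proof also covers $k=3$. It rests on two observations: a first integral that depends continuously on the field is critical along every closed orbit, and a closed orbit can be created among invariant tori by making two fluxes commensurable. No normal form, Poincar\'e--Birkhoff theorem, suspension of maps or division lemma is needed.
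\end{abstract}

\section{Introduction}

Consider an ideal fluid in a closed, connected, oriented Riemannian three-manifold $M$ with volume form $d\mu$. Its velocity obeys the \emph{Euler equations}
$$
\partial_t v+\nabla_v v=-\nabla p\,,\qquad \Div v=0\,,
$$
and its vorticity $w=\curl v$ is carried along by the flow. Any functional of $w$ that is invariant under the group $\SDiff(M)$ of smooth volume-preserving diffeomorphisms is therefore conserved. The classical example, going back to Moreau~\cite{Mo61} and Moffatt~\cite{Mo69}, is the \emph{helicity}
$$
\cH(w)=\int_M w\cdot\curl^{-1}w\,d\mu\,.
$$

Arnold and Khesin~\cite[Section I.9]{AK} conjectured that there is essentially no other invariant of integral type. The conjecture was made precise in~\cite{EPT} through the notion of a regular integral invariant, recalled in Definition~\ref{D:reg}. Write $\X^k$ for the space of exact divergence-free fields of class $C^k$, with the $C^k$ topology. Our purpose is to give a short proof of the following result.

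\begin{theorem}\label{T:main}
Let $3\le k\le\infty$. For every regular integral invariant $\cF$ on $\X^k$ there is a $C^1$ function $f:\R\to\R$ such that $\cF(w)=f(\cH(w))$ for all $w\in\X^k$.
\end{theorem}

\begin{corollary}
If $H_1(M,\R)=0$, every regular Casimir of $\SDiff(M)$ is a function of the helicity.
\end{corollary}

Indeed, in this case the relation $i_wd\mu=d\alpha$ identifies the smooth dual $\Omega^1(M)/d\Omega^0(M)$ of the Lie algebra with $\X^\infty$, and the coadjoint action becomes the push-forward of fields.

For $k\ge4$, Theorem~\ref{T:main} is the main theorem of Khesin, Peralta-Salas and Yang~\cite{KPY}, who left $k=2,3$ open. (Connectedness of $M$ is implicit there. Without it, the helicity of each component is an invariant.) Our argument does not reach $k=2$, because it uses Sard's theorem. The case $k=1$ was settled earlier by Enciso, Peralta-Salas and Torres de Lizaur~\cite{EPT}, who built on work of Kudryavtseva~\cite{Ku14,Ku16} and used Bessa's theorem on $C^1$-generic transitivity~\cite{Be}. Continuous invariants that are independent of the helicity are studied in~\cite{CCT}.

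We keep the outer scheme of~\cite{EPT,KPY}. The derivative of $\cF$ produces two first integrals of $w$. Once both are known to be constant, one integrates along the level sets of $\cH$. The difficulty lies in the constancy. In~\cite{KPY} it is obtained by playing the continuous dependence of the integrals on $w$ against the destruction of their invariant tori. The field is put in Sternberg's normal form and given a twist, hyperbolic orbits of its return map are produced by the Poincar\'e--Birkhoff theorem, and the perturbed map is suspended to a volume-preserving flow. A division lemma handles the zeros of $w$. In a related direction, Cardona~\cite{Ca} used KAM theory to prove that a generic smooth exact field has no nonconstant smooth first integral.

We also exploit the continuous dependence on $w$, but we never construct a field whose tori are broken. By a three-line computation, a continuously varying first integral is critical along \emph{every} closed orbit, however degenerate. So it suffices to close one orbit among the tori. This is done by changing a single flux and applying the mean value theorem. All perturbations have the form $w+\epsilon u$ with $w$ and $u$ smooth, so no loss of derivatives has to be tracked. Apart from calculus and the theorems of de~Rham and Hodge, we use only Sard's theorem, parametric transversality, and the fact that a closed connected orientable surface with a nowhere zero vector field is a torus; see~\cite{Hi}.

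Both steps have classical roots. The computation along a closed orbit is a version of Poincar\'e's argument against uniform integrals~\cite[Chapter V]{Po}. Reading the slope of an invariant torus from the periods of a closed $1$-form is standard, see~\cite[Section 3.2]{CV}. Cardona and Gironella~\cite{CG} use a varying rotation vector to force closed orbits onto regular levels of the first integrals of perturbed stable Hamiltonian structures.

Section~\ref{S:main} gives the definitions and derives Theorem~\ref{T:main} from one dynamical statement, Proposition~\ref{P:key}. That statement is proved in Section~\ref{S:key}.

\section{Regular invariants and proof of the theorem}\label{S:main}

A vector field $w$ is \emph{exact} if the $2$-form $i_wd\mu$ is exact. We abbreviate $\X:=\X^\infty$. This space is dense in $\X^k$, as one sees by applying to $i_wd\mu$ the smoothing operators of de~Rham, which commute with $d$~\cite[\S15]{dR}. The operator $\curl$, given by $i_{\curl v}d\mu=dv^\flat$, is $L^2$-symmetric, and each $w\in\X^k$ has a unique exact potential $\curl^{-1}w$. Thus
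$$
B(u,w):=\int_M u\cdot\curl^{-1}w\,d\mu
$$
is a symmetric bilinear form, and $\cH(w)=B(w,w)=\int_M\alpha\wedge d\alpha$ whenever $i_wd\mu=d\alpha$.

We shall twice need the following local fields. Take a smooth chart in which $d\mu=m\,dx\wedge dy\wedge dz$ with $m>0$, and a smooth function $\chi$ with compact support in it. Then
\begin{equation}\label{E:local}
i_ud\mu=d(\chi\,y\,dz)\quad\text{defines}\quad u\in\X\quad\text{with}\quad u=\frac{\chi}{m}\,\partial_x\ \text{ on }\{y=0\}\,.
\end{equation}

\begin{definition}[{\cite{EPT,KPY}}]\label{D:reg}
A \emph{regular integral invariant} is a $C^1$ functional $\cF:\X^k\to\R$ with two properties:
\begin{enumerate}
\item $\cF(\phi_*w)=\cF(w)$ for all $\phi\in\SDiff(M)$ and $w\in\X^k$;
\item there is a continuous map $K:\X^k\to\X^k$ such that $(D\cF)_w(u)=\int_MK(w)\cdot u\,d\mu$ for all $w,u\in\X^k$.
\end{enumerate}
\end{definition}

\noindent{\bf Proof of the main theorem.} Fix such an $\cF$, with $k\ge3$, and put
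$$
V_w:=\curl K(w)\,.
$$
This field is divergence-free and of class $C^{k-1}$, and it depends continuously on $w$ in the $C^2$ norm. We start with an identity from~\cite{EPT}.

\begin{lemma}\label{L:J}
For each $w\in\X$ there is a $C^k$ function $J_w$ on $M$ with $w\times V_w=\nabla J_w$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of a smooth divergence-free field $\xi$. The derivative of $(\phi_t)_*w$ at $t=0$ is $[w,\xi]=\curl(\xi\times w)$, so the invariance of $\cF$ gives
$$
0=\int_MK(w)\cdot\curl(\xi\times w)\,d\mu=\int_M\xi\cdot(w\times V_w)\,d\mu\,.
$$
Since $\xi$ is arbitrary, the $C^{k-1}$ field $w\times V_w$ is a gradient by the Hodge decomposition.
\end{proof}

The functions $J_w$ are an instance of the following notion.

\begin{definition}
Let $U\subset M$ and $\cU\subset\X$ be open. A \emph{persistent first integral} is a family of functions $I_v\in C^2(U)$, $v\in\cU$, such that $v\cdot\nabla I_v=0$ and $\nabla I_v$ depends continuously on $v$ in the uniform norm on $U$.
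\end{definition}

\begin{proposition}\label{P:key}
Let $(I_v)$ be a persistent first integral and let $w\in\cU$. Then $I_w$ has no nonempty compact regular level set on which $w$ is nowhere zero.
\end{proposition}

The proof is given in Section~\ref{S:key}. We now apply the proposition twice. Recall Sard's theorem: the critical values of a real $C^n$ function on an $n$-manifold form a null set.

\begin{proposition}\label{P:prop}
For each nonzero $w\in\X^k$ there is a number $C(w)$ such that $V_w=C(w)\,w$. Consequently $(D\cF)_w=C(w)\,B(w,\cdot\,)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $w\times V_w=0$ for all $w\in\X$.} The family $(J_w)$ is a persistent first integral with $U=M$ and $\cU=\X$. If some $J_w$ were nonconstant, it would attain a regular value by Sard's theorem. The corresponding level set is compact, and $w\neq0$ on it because $w\times V_w=\nabla J_w\neq0$. This contradicts Proposition~\ref{P:key}.

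\smallskip
\emph{Step 2: $V_w$ is a constant multiple of $w$ if $w\in\X$ has only nondegenerate zeros.} By Step~1, every $v\in\X$ satisfies
$$
V_v=g_v\,v\quad\text{on }\{v\ne0\},\qquad\text{where}\quad g_v:=\frac{v\cdot V_v}{|v|^2}\in C^2\,.
$$
Taking the divergence gives $v\cdot\nabla g_v=0$.

The zero set $Z$ of $w$ is finite, so $M\setminus Z$ is connected. Suppose that $g_w$ is not constant. Then its values fill an interval of positive length. Its critical values form a null set, since in a flow box of $w$ it is a $C^2$ function of two variables. Moreover, in a chart at $p\in Z$, the determinant $\det\big(DV_w(p)-c\,Dw(p)\big)$ is a cubic polynomial in $c$ with leading coefficient $-\det Dw(p)\neq0$. We can therefore choose a regular value $c$, attained by $g_w$, for which none of these finitely many determinants vanishes.

By the inverse function theorem, the zeros of $V_w-cw$ do not accumulate at any point of $Z$. Hence
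$$
g_w^{-1}(c)=\{V_w-cw=0\}\setminus Z
$$
is compact. Let $U$ be an open neighborhood of this set with $\overline U\cap Z=\emptyset$, and let $\cU$ consist of the fields in $\X$ with no zero in $\overline U$. Then $(g_v|_U)$ is a persistent first integral that violates Proposition~\ref{P:key}. So $g_w$ is constant, and by continuity the same constant works on $Z$.

\smallskip
\emph{Step 3: the general case.} By~\eqref{E:local} and compactness, there are $u_1,\dots,u_n\in\X$ spanning every tangent space of $M$. For $w\in\X$, parametric transversality shows that $w+\sum s_iu_i$ has only nondegenerate zeros for almost all $s\in\R^n$. The fields of Step~2 are thus dense in $\X$, and hence in $\X^k$. Linear dependence of $V_w$ and $w$ over $\R$ is a closed condition on $w$, so it holds on all of $\X^k$. Finally, for $w\neq0$,
$$
(D\cF)_w(u)=\int_MV_w\cdot\curl^{-1}u\,d\mu=C(w)\,B(w,u)\,.\qedhere
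$$
\end{proof}

It remains to join fields of equal helicity. As in~\cite{KPY}, we use directions that are $B$-orthogonal to both fields. Choosing a pair of null directions lets us treat all values of $\cH$ at once.

\begin{lemma}\label{L:pair}
Given $w_0,w_1\in\X^k$, there are $a,b\in\X$ that are $B$-orthogonal to $w_0$ and $w_1$ and satisfy $\cH(a)=\cH(b)=0$ and $B(a,b)=1/2$.
\end{lemma}

\begin{proof}
For a smooth function $h$ with compact support in an oriented chart, the forms $\alpha=h\,dx\pm h_z\,dy$ satisfy
$$
\int_M\alpha\wedge d\alpha=\pm\int(h_z^2-h\,h_{zz})\,dx\,dy\,dz=\pm2\int h_z^2\,dx\,dy\,dz\,.
$$
So $\cH$ is positive definite on one infinite-dimensional subspace of $\X$ and negative definite on another. In the first, pick $e_+$ that is $B$-orthogonal to $w_0,w_1$. In the second, pick $e_-$ that is $B$-orthogonal to $w_0,w_1,e_+$. Normalize them so that $\cH(e_\pm)=\pm1$, and set $a=(e_++e_-)/2$ and $b=(e_+-e_-)/2$.
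\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $(D\cH)_w=2B(w,\cdot\,)$, Proposition~\ref{P:prop} shows that $\cF$ is constant along any smooth path of nonzero fields on which $\cH$ is constant.

Let $\cH(w_0)=\cH(w_1)=c$, and take $a,b$ from Lemma~\ref{L:pair}. With $\ell_t=(1-t)w_0+tw_1$, consider the paths
$$
w_0+ta\,,\qquad \ell_t+a+\big(c-\cH(\ell_t)\big)\,b\,,\qquad w_1+ta\qquad(0\le t\le1)\,.
$$
The helicity equals $c$ on all three. Pairing with $b$ shows that they avoid the zero field, except possibly for the first and third at $t=0$, where the continuity of $\cF$ applies. Therefore
$$
\cF(w_0)=\cF(w_0+a)=\cF(w_1+a)=\cF(w_1)\,.
$$
Now fix any one such pair $a,b$ and define $f(t):=\cF(a+tb)$. This function is $C^1$. Since $\cH(a+tb)=t$, we get $\cF(w)=f(\cH(w))$ for every $w\in\X^k$.
\end{proof}

\section{Properties of persistent first integrals}\label{S:key}

We now prove Proposition~\ref{P:key}; the functional $\cF$ plays no further role. A \emph{closed orbit} means a nonconstant periodic trajectory.

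\begin{lemma}\label{L:crit}
Let $(I_v)$ be a persistent first integral. If $v\in\cU$ has a closed orbit $\gamma\subset U$, then $\nabla I_v=0$ on $\gamma$.
\end{lemma}

\begin{proof}
Let $T$ be the period of $\gamma$ and let $u\in\X$. For small $s\ne0$ we have $(v+su)\cdot\nabla I_{v+su}=0$, whence
$$
0=\int_0^T\frac{d}{dt}\,I_{v+su}(\gamma(t))\,dt=-s\int_0^T(u\cdot\nabla I_{v+su})(\gamma(t))\,dt\,.
$$
Dividing by $s$ and letting $s\to0$, we obtain
\begin{equation}\label{E:avg}
\int_0^T(u\cdot\nabla I_v)(\gamma(t))\,dt=0\qquad\text{for all }u\in\X\,.
\end{equation}

Suppose that $\nabla I_v(p)\ne0$ at some $p\in\gamma$. Choose an oriented chart centered at $p$ in which $\gamma$ is the $z$-axis. Since $\partial_zI_v(p)=0$, we may rotate $(x,y)$ and shrink the chart so that $\partial_xI_v>0$ on it. Take $u$ from~\eqref{E:local} with $\chi\ge0$ and $\chi(p)>0$. The integrand in~\eqref{E:avg} is then nonnegative, and positive at $p$, which is a contradiction.
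\end{proof}

Next we produce closed orbits. Let $N\subset M$ be a $C^2$-embedded copy of $\T^2\times[0,1]$, with coordinates $(x,y,z)$. Denote by $S_1=\{y=0\}$ and $S_2=\{x=0\}$ the basic circles of $\T^2=\R^2/\mathbb Z^2$. The two \emph{fluxes} of a field $v$ in $N$ are
$$
\Phi_j(v):=\int_{S_j\times[0,1]}i_vd\mu\,,\qquad j=1,2\,.
$$

\begin{lemma}\label{L:close}
Let $v\in\X$ be nowhere zero on $N$ and tangent to $\partial N$, and let $I\in C^2(N)$ be a first integral of $v$ with $\partial_zI>0$. If $\Phi_1(v)$ and $\Phi_2(v)$ are linearly dependent over $\mathbb Q$, then $v$ has a closed orbit in $N$.
\end{lemma}

\begin{proof}
It is enough to find an invariant torus in $N$ on which $v$ has a first integral, real or circle valued, with a nonempty regular level set. Indeed, a component of that level set is a circle to which the nonvanishing field $v$ is tangent.

If $I$ is nonconstant on one of the two boundary tori, Sard's theorem provides such a level set. So assume that $I=r_0$ for $z=0$ and $I=r_1$ for $z=1$. Then $(x,y,r)$, with $r:=I$, are $C^2$ coordinates identifying $N$ with $\T^2\times[r_0,r_1]$. Since $dr(v)=0$, we can write
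$$
i_vd\mu=\eta_r\wedge dr\,,
$$
where $\eta_r$ is a family of $1$-forms on $\T^2$ with coefficients of class $C^1$ in $(x,y,r)$. The left-hand side is closed, nowhere zero and annihilated by $v$. Hence each $\eta_r$ is closed, nowhere zero, and satisfies $\eta_r(v)=0$. The periods $\pi_j(r):=\oint_{S_j}\eta_r$ are continuous in $r$, and
$$
\Phi_j(v)=\int_{r_0}^{r_1}\pi_j(r)\,dr\,.
$$

By hypothesis, $n_1\Phi_1(v)+n_2\Phi_2(v)=0$ for some integers $(n_1,n_2)\ne(0,0)$. By the mean value theorem, $n_1\pi_1(r)+n_2\pi_2(r)=0$ for some $r$. For this $r$, all periods of $\eta_r$ lie in $\tau\mathbb Z$ for some $\tau>0$. Therefore $\eta_r=dG$ for a map $G:\T^2\to\R/\tau\mathbb Z$. This map is a first integral of $v$ on the torus $\{I=r\}$, and it has no critical points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Suppose that $I_w$ has such a level set, and let $\Sigma\subset\{I_w=c\}$ be one of its components. It is a closed two-sided $C^2$ surface, hence orientable, and $w$ is tangent to it and nowhere zero. So $\Sigma$ is a torus. Flowing out from $\Sigma$ along a smooth transverse field, we obtain an open neighborhood $W\subset U$ of $\Sigma$ on which $w\neq0$, with $C^2$ coordinates
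$$
(x,y,z)\in\T^2\times(-1,2)\,,\qquad z=(I_w-c)/\delta\,,
$$
for some small $\delta>0$. Put $N:=\T^2\times[0,1]$. The field $w$ is tangent to $\partial N$, and $\partial_zI_w=\delta$.

By de~Rham's theorem, the open set $W$ carries a smooth closed $1$-form $\theta$ with period $1$ on $S_1\times\{0\}$ and period $0$ on $S_2\times\{0\}$. Choose a smooth function $\chi$ on $M$ with compact support in $\T^2\times(-1,1)$ and equal to $1$ near $\{z=0\}$. Define $u\in\X$ by
$$
i_ud\mu=d(\chi\theta)\,.
$$
This field vanishes near $\partial N$, where $\chi$ is locally constant. By Stokes' theorem, $\Phi_1(u)=1$ and $\Phi_2(u)=0$.

Hence $v:=w+\epsilon u$ is tangent to $\partial N$ and has fluxes $\Phi_1(w)+\epsilon$ and $\Phi_2(w)$. These are linearly dependent over $\mathbb Q$ for a dense set of $\epsilon$. Take $\epsilon$ in this set so small that $v\in\cU$, that $v\neq0$ on $N$, and, using persistence, that $\partial_zI_v>0$ on $N$. By Lemma~\ref{L:close}, the field $v$ has a closed orbit in $N$. By Lemma~\ref{L:crit}, $\nabla I_v$ vanishes on that orbit. This contradicts $\partial_zI_v>0$.
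\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V.I. Arnold, B.A. Khesin, Topological Methods in Hydrodynamics. Springer, New York, 1998.

\bibitem{Be} M. Bessa, A generic incompressible flow is topological mixing. C. R. Math. Acad. Sci. Paris 346 (2008) 1169--1174.

\bibitem{Ca} R. Cardona, Stability is not open or generic in symplectic four-manifolds. arXiv:2305.13158.

\bibitem{CCT} R. Cardona, J. Chaidez, F. Torres de Lizaur, On dynamical invariants of coadjoint orbits of 3D volume-preserving diffeomorphisms. arXiv:2510.12606.

\bibitem{CG} R. Cardona, F. Gironella, Nondensity results in high-dimensional stable Hamiltonian topology. J. London Math. Soc. 111 (2025); arXiv:2407.01357.

\bibitem{CV} K. Cieliebak, E. Volkov, First steps in stable Hamiltonian topology. J. Eur. Math. Soc. 17 (2015) 321--404.

\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, Helicity is the only integral invariant of volume-preserving transformations. Proc. Natl. Acad. Sci. USA 113 (2016) 2035--2040.

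\bibitem{Hi} M.W. Hirsch, Differential Topology. Springer, New York, 1976.

\bibitem{KPY} B. Khesin, D. Peralta-Salas, C. Yang, The helicity uniqueness conjecture in 3D hydrodynamics. Trans. Amer. Math. Soc. 375 (2022) 909--924; arXiv:2003.06008.

\bibitem{Ku14} E.A. Kudryavtseva, Conjugation invariants on the group of area-preserving diffeomorphisms of the disk. Math. Notes 95 (2014) 877--880.

\bibitem{Ku16} E.A. Kudryavtseva, Helicity is the only invariant of incompressible flows whose derivative is continuous in the $C^1$ topology. Math. Notes 99 (2016) 611--615.

\bibitem{Mo69} H.K. Moffatt, The degree of knottedness of tangled vortex lines. J. Fluid Mech. 35 (1969) 117--129.

\bibitem{Mo61} J.J. Moreau, Constantes d'un \^ilot tourbillonnaire en fluide parfait barotrope. C. R. Acad. Sci. Paris 252 (1961) 2810--2812.

\bibitem{Po} H. Poincar\'e, Les m\'ethodes nouvelles de la m\'ecanique c\'eleste, Vol.~I. Gauthier-Villars, Paris, 1892.

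\bibitem{dR} G. de Rham, Differentiable Manifolds: Forms, Currents, Harmonic Forms. Springer, Berlin, 1984.

\end{thebibliography}
\end{document}
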